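\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ek}{\epsilon_k}

\begin{document}
\title[Liouville systems]{Liouville systems at critical parameters: faces and corners of the first critical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blowup solutions of the Liouville system
$$\Delta_M u_i^k+\sum_{j=1}^n a_{ij}\rho_j^k\Big(\frac{h_je^{u_j^k}}{\int_M h_je^{u_j^k}}-1\Big)=0,\qquad i=1,\dots,n,$$
on a closed surface. The matrix $(a_{ij})$ is symmetric, nonnegative and irreducible, and $\rho^k$ tends in an arbitrary way to the boundary of the region where all the polynomials $\Lambda_J(\rho)=8\pi\sum_{i\in J}\rho_i-\sum_{i,j\in J}a_{ij}\rho_i\rho_j$ are positive. We determine
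\begin{enumerate}
\item the equation for the position of the blowup point,
\item the leading term of $\Lambda_J(\rho^k)$ for each critical group $J$ that concentrates.
\end{enumerate}
The results hold on every face of the boundary, and also at every corner if the off-diagonal entries are positive. They cover partial blowup and towers of bubbles. On the face treated by Lin and Zhang we remove their sign condition, turn their bound for the position into an asymptotic formula, and give explicit errors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian surface of area one, $I=\{1,\dots,n\}$ with $n\ge2$, and $h_1,\dots,h_n\in C^3(M)$ are positive. For parameters $\rho_i>0$ we study
\begin{equation}\label{sys}
\Delta_M u_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV}-1\Big)=0,\qquad \int_Mu_i\,dV=0,\qquad i\in I.
\end{equation}
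This is the mean field equation for several mutually attracting species, as met in chemotaxis, vortex statistics and gauge theory. We always assume
$$(H):\qquad A=(a_{ij})\text{ is symmetric, nonnegative and irreducible.}$$
Invertibility is not needed. We call $i$ and $j$ \emph{neighbors} if $a_{ij}>0$. For $J\subset I$ put
$$\Lambda_J(\rho)=8\pi\sum_{i\in J}\rho_i-\sum_{i,j\in J}a_{ij}\rho_i\rho_j .$$
The region where $\Lambda_J>0$ for all $J\ne\emptyset$ is the subcritical region of the logarithmic Hardy--Littlewood--Sobolev inequality for systems \cite{CSW,SW}. Its boundary $\Gamma$ in $(0,\infty)^n$ is the first critical set. Given $\rho\in\Gamma$, a nonempty $J\subset I$ is called \emph{critical} if $\Lambda_J(\rho)=0$. The \emph{face} $\Gamma_J$ consists of the points at which only $J$ is critical, and the other points of $\Gamma$ are \emph{corners}. We write $\rho=Q$ to mean that $\sum_ja_{ij}\rho_j=8\pi$ for all $i$. Such a point lies on $\Gamma_I$.

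For one equation, sharp estimates of blowup solutions are due to Chen and Lin \cite{CL}. Lin and Zhang \cite{LZ2} obtained them for \eqref{sys} when $A$ is invertible, $\rho^k\to\rho\in\Gamma_I$ (their $\Gamma_1$), and all $\rho_i^k-\rho_i$ have one sign. They bounded the vector that governs the blowup point and found the leading term of $\Lambda_I(\rho^k)$, separately for $\rho\ne Q$ and $\rho=Q$. They regarded the sign condition as technical, and noted that it can be dropped if $n=2$ and $\rho\ne Q$. Several bubbles and singular sources were treated by Huang--Zhang \cite{HZ} and Gu--Zhang \cite{GZ}. Constructions, higher order expansions and local uniqueness were studied by Cheng--Li--Zhang \cite{CLZ1,CLZ2}. The recent expansion of Ahmedou--Fey--Hu--Zhang \cite{AFHZ} again concerns a direction of approach whose entries have one sign.

In all these works the components blow up together and at the same speed. This is forced by the strong interaction hypothesis of \cite{LZ1}, under which $\Gamma=\Gamma_I$. In general $\Gamma_I$ is only one face: already for $n=2$ the face $\Gamma_{\{1\}}$ is present when $a_{11}>2a_{12}$. Our purpose is to obtain sharp estimates on the rest of $\Gamma$ as well, with no condition on the approach.

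Let $u^k$ solve \eqref{sys} with parameters $\rho^k\to\rho\in\Gamma$, and set
$$\lambda_i^k=\frac{\rho_i^k}{\int_Mh_ie^{u_i^k}dV},\qquad \mu_i^k=\lambda_i^kh_ie^{u_i^k}dV .$$
By Jensen's inequality $\lambda_i^k\le C$. We pass to subsequences freely, so $\lambda_i^k\to\lambda_i$ and $\mu_i^k\rightharpoonup\mu_i$. Let $G$ be the Green's function of $-\Delta_M$ with mean zero, and $u_i=\sum_ja_{ij}\int G(\cdot,y)\,d\mu_j(y)$. The blowup points are the atoms of $\mu=(\mu_1,\dots,\mu_n)$. Fix one of them, $p$, and define
$$S=\{i:\mu_i(\{p\})>0\},\qquad m_i=\frac1{2\pi}\sum_{j\in S}a_{ij}\rho_j,\qquad m_i^k=\frac1{2\pi}\sum_{j\in S}a_{ij}\rho_j^k\qquad(i\in I).$$
We shall see that $S$ is critical and that $m_i\ge2$ exactly when $i\in S$. Our only further hypothesis is
$$(U):\qquad S\text{ does not contain two disjoint critical sets.}$$
It holds \emph{automatically on every face}. It also holds \emph{at every point of $\Gamma$ if $a_{ij}>0$ for $i\neq j$}, hence always for $n=2$. Indeed, disjoint critical sets $J,K$ satisfy $0\le\Lambda_{J\cup K}(\rho)=-2\sum_{i\in J,j\in K}a_{ij}\rho_i\rho_j$.

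Fix an isothermal chart in which the metric is $e^\psi|dx|^2$ and $\psi(p)=|\nabla\psi(p)|=0$. Discs and derivatives refer to this chart, $\gamma(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$, and $f_i^k$ is the density of $\mu_i^k$ with respect to $dx$. Choose $\delta<1$ so that $\bar B(p,4\delta)$ lies in the chart and contains no other blowup point. Let
$$-2\log\ek=\max_{i\in I}\max_{\bar B(p,3\delta)}\Big(u_i^k-\log\int_Mh_ie^{u_i^k}dV\Big)$$
be attained at $p_k\to p$. Finally let $\kappa_i=\lim_{x\to p}|x-p|^{m_i}h_ie^{u_i}\in(0,\infty)$.

We begin with the position of $p$.

\begin{thm}\label{T1}
Under $(U)$ the principal values below exist, and
$$\sum_{i\in S}\rho_i\Big(\nabla\log h_i(p)+8\pi\nabla_1\gamma(p,p)+\sum_{j\notin S}a_{ij}\,\mathrm{p.v.}\!\int_M\nabla_1G(p,y)\,d\mu_j(y)\Big)=0 .$$
\end{thm}

The main result gives the leading term of $\Lambda_J(\rho^k)$. For a critical set $J\subset S$ let
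$$J_*=\{i\in J:\ m_i<4,\text{ and }m_i+m_j<4\text{ for each neighbor }j\notin J\text{ of }i\}.$$
For $i\in J_*$ put
\begin{equation}\label{Di}
D_i=\frac1{2\pi\kappa_i}\lim_{r\to0}\Big(r\int_{\partial B(p,r)}h_ie^{u_i+\psi}ds-(m_i-2)\int_{M\setminus B(p,r)}h_ie^{u_i}dV\Big).
\end{equation}
The interaction between two components is measured by the positive number
$$T_{ij}^k=\iint_{|y-p_k|<|x-p_k|<\delta}f_i^k(x)f_j^k(y)\,dx\,dy .$$

\begin{thm}\label{T2}
Assume $(U)$ and $\rho\ne Q$. For every critical set $J\subset S$ the limits \eqref{Di} exist, and
$$\Lambda_J(\rho^k)=(2+o(1))\sum_{i\in J\setminus J_*}\sum_{j\notin J}a_{ij}T_{ij}^k+8\pi^2\sum_{i\in J_*}(D_i+o(1))\,\kappa_i\lambda_i^k .$$
\end{thm}

On faces, and at corners when the diagonal of $A$ is positive, Theorem \ref{profile} expresses the densities, and so $T_{ij}^k$ and $\lambda_i^k$, through the scales of the bubbles. We spell this out on a face $\Gamma_J$. There $S=J$, and $\ek^2f_i^k(p_k+\ek y)\to g_i(y)$ for $i\in J$, where $g$ is radial and
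$$-\Delta\log g_i=\sum_{j\in J}a_{ij}g_j\ \text{ in }\R^2,\qquad\int_{\R^2}g_i=\rho_i,\qquad e^{c_i}:=\lim_{y\to\infty}|y|^{m_i}g_i(y).$$
For $j\notin J$ with $m_j>0$ we have $\lambda_j>0$, and we set
$$e^{c_j}=\kappa_j\lambda_j,\qquad g_j(y)=\exp\Big(c_j-\frac1{2\pi}\sum_{i\in J}a_{ij}\int_{\R^2}\log|y-z|\,g_i(z)\,dz\Big).$$

\begin{thm}\label{T3}
Let $\rho\in\Gamma_J$ with $J\ne I$. Then
$$\Lambda_J(\rho^k)=(2+o(1))\sum a_{ij}C_{ij}^k\,\ek^{2-m_j^k}+8\pi^2\sum_{i\in J_*}(e^{c_i}D_i+o(1))\,\ek^{m_i^k-2}.$$
The first sum runs over the neighbors $i\in J$, $j\notin J$ with $m_i+m_j\ge4$, and
$$C_{ij}^k=\begin{cases}\displaystyle\iint_{|y|<|x|}g_i(x)g_j(y)\,dx\,dy,& m_i+m_j>4,\\[10pt]
\displaystyle\frac{4\pi^2e^{c_i+c_j}}{2-m_j}\int_1^{1/\ek}t^{3-m_i^k-m_j^k}dt,& m_i+m_j=4.\end{cases}$$
\end{thm}

Let $m_+=\min_{i\in J}m_i$ and $m_-=\max_{j\notin J}m_j$. If $m_++m_-<4$, the lowest power of $\ek$ carries a global coefficient, as in \cite{LZ2}. If $m_++m_->4$, a new term of order $\ek^{2-m_-+o(1)}$ takes over, and it is positive whatever $M$ and $h_i$ are.

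On $\Gamma_I$ one pair of formulas covers both $\rho\ne Q$ and $\rho=Q$. For $q$ near $p$ let
\begin{gather*}
E_i^k(x,q)=h_i(x)e^{2\pi m_i^kG(x,q)},\qquad\kappa_i^k(q)=h_i(q)e^{\psi(q)+2\pi m_i^k\gamma(q,q)},\\
D_i^k(q)=\ek^{2-m_i^k}-\frac{m_i^k-2}{2\pi\kappa_i^k(q)}\int_{M\setminus B(q,\ek)}E_i^k(x,q)\,dV(x),\\
b_i(q)=\tfrac14\Big(\Delta\log(h_ie^\psi)(q)+8\pi e^{\psi(q)}+|\nabla\log(h_ie^\psi)(q)+8\pi\nabla_1\gamma(q,q)|^2\Big),\\
\mathcal L_k=\sum_{i\in I}\rho_i^k\Big(\nabla\log(h_ie^\psi)(p_k)+2\pi m_i^k\nabla_1\gamma(p_k,p_k)\Big).
\end{gather*}
Recall that $-\frac12\Delta\psi(p)$ is the Gauss curvature at $p$. With $m=\min_im_i$ and $m^k=\min_im_i^k$ put
$$\mathcal E_k=\ek^2\int_1^{1/\ek}t^{5-2m^k}dt .$$
This is of order $\ek^{2m^k-4}$ if $m<3$, and of order $\ek^2$ if $m>3$.

\begin{thm}\label{T4}
Let $\rho\in\Gamma_I$. Then $\theta_i^k:=\lambda_i^k\kappa_i^k(p_k)=(e^{c_i}+o(1))\ek^{m_i^k-2}$, and
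\begin{align}
\mathcal L_k&=2\pi\sum_{i\in I}\frac{\theta_i^k}{m_i^k-2}\nabla D_i^k(p_k)+O(\mathcal E_k),\label{loc}\\
\Lambda_I(\rho^k)&=8\pi^2\sum_{i\in I}\theta_i^kD_i^k(p_k)+O(\mathcal E_k).\label{rate}
\end{align}
In particular:
\begin{enumerate}
\item If $\rho\ne Q$, then $m<4$. For $m_i=m$ the functions $D_i^k$ converge in $C^1$ to a function $D_i(\cdot)$ whose value at $p$ is \eqref{Di}, and
\begin{align*}
\mathcal L_k&=\frac{2\pi}{m-2}\sum_{m_i=m}(e^{c_i}\nabla D_i(p)+o(1))\,\ek^{m_i^k-2},\\
\Lambda_I(\rho^k)&=8\pi^2\sum_{m_i=m}(e^{c_i}D_i(p)+o(1))\,\ek^{m_i^k-2}.
\end{align*}
\item If $\rho=Q$, then with $\Omega_i^k=\ek^2\int_1^{1/\ek}t^{3-m_i^k}dt$,
\begin{align*}
\mathcal L_k&=-2\pi\sum_{i\in I}(e^{c_i}\nabla b_i(p)+o(1))\,\Omega_i^k,\\
\Lambda_I(\rho^k)&=-16\pi^2\sum_{i\in I}(e^{c_i}b_i(p)+o(1))\,\Omega_i^k .
\end{align*}
\end{enumerate}
\end{thm}

If all $\rho_i^k-\rho_i$ have one sign, then $|\rho^k-\rho|\le C|\Lambda_I(\rho^k)|$, because $\partial_i\Lambda_I(\rho)=4\pi(2-m_i)<0$. Then $m_i^k$ may be replaced by $m_i$ in the exponents, and we recover the estimates of \cite{LZ2}. (The coefficient of $\nabla_1\gamma$ is $2\pi m_i$, as in \cite{HZ}.)

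The positivity of the new terms gives a priori estimates at critical parameters without any curvature condition.

\begin{cor}\label{C1}
Let $\rho\in\Gamma$ and assume one of the following:
\begin{enumerate}
\item $\rho\in\Gamma_J$, $J\neq I$, and $m_++m_->4$;
\item $J=\{1\}$ is critical and lies in every critical set.
\end{enumerate}
Then the solutions of \eqref{sys} with parameters near $\rho$ and $\Lambda_J\le0$ are uniformly bounded. In case (2) every blowup sequence satisfies
\begin{equation}\label{single}
8\pi-a_{11}\rho_1^k=(8\pi+o(1))\sum_{j\ne1,\ a_{1j}>0}\frac{f_j^k(p_k)}{f_1^k(p_k)} .
\end{equation}
\end{cor}

For $n=2$, case (2) covers all of $\Gamma\setminus\Gamma_I$ after relabeling.

\begin{rem}
We do not treat the situation excluded by $(U)$, where two groups with no direct interaction blow up at the same point. It requires $n\ge3$, a zero off-diagonal entry, and a corner. Also, as in \cite{LZ2}, we do not claim that the terms involving $D_i$ or $b_i$ never vanish or cancel.
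\end{rem}

Partial blowup also occurs for the $SU(3)$ Toda system, where it leads to the shadow system of Lin--Wei--Yang \cite{LWY}; Theorem \ref{T1} is the analogue of their balancing condition. There the surviving density vanishes at the blowup point. Here it is infinite at $p$, and this creates the new terms.

Our method differs from that of \cite{LZ2}, where a sequence of radial entire solutions is fitted to $u^k$. We compare $u^k$ with its own reflections instead. This gives a symmetry estimate valid across all scales at once, which reduces Theorem \ref{T2} to ordinary differential equations.

Section 2 contains facts on local masses and entire solutions. The symmetry estimate is proved in Section 3 and refined in Section 4. Section 5 deals with the position of the blowup point, and Section 6 with the leading terms.

\section{Preliminary results}

Below, $C$ and $c$ denote positive constants independent of $k$, and $a\asymp b$ means $cb\le a\le Cb$.

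\subsection{A Pohozaev identity for local masses}
Write $\Lambda=\Lambda_I$. The first lemma rests on the concavity of $\Lambda$ in each variable, which is familiar from \cite{CSW,SW}.

\begin{lem}\label{box}
Let $\rho\in\Gamma$ and $0\le\sigma\le\rho$. Then $\Lambda(\sigma)\ge0$. If $\sigma\ne0$ and $\Lambda(\sigma)=0$, then $a_{ii}=0$ whenever $0<\sigma_i<\rho_i$, and every $J$ with $\{i:\sigma_i=\rho_i\}\subset J\subset\{i:\sigma_i>0\}$ is nonempty and critical. Moreover, a nonempty intersection of critical sets is critical.
\end{lem}

\begin{proof}
Let $J$ be the random set that contains each $i$ independently with probability $\sigma_i/\rho_i$. Then
$$\Lambda(\sigma)=\mathbb E\,\Lambda_J(\rho)+\sum_ia_{ii}\sigma_i(\rho_i-\sigma_i),$$
and all terms are nonnegative. If $\sigma\neq0$ were a zero with $\sigma_i<\rho_i$ for all $i$, some $i$ would have $a_{ii}=0$ and $\Lambda_{\{i\}}(\rho)=0$, which is absurd. The last claim follows from $\Lambda_{J\cup K}+\Lambda_{J\cap K}\le\Lambda_J+\Lambda_K$.
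\end{proof}

On concentric coordinate discs $B_\delta\subset B_{2\delta}$, Green's formula and the bound on the masses give
\begin{equation}\label{rep}
\log f_i^k(x)=\phi_i^k(x)-\frac1{2\pi}\sum_ja_{ij}\int_{B_{2\delta}}\log|x-y|\,f_j^k(y)\,dy,\qquad\|\nabla\phi_i^k\|_{C^1(B_\delta)}\le C .
\end{equation}
We shall also use that, for $f\ge0$ and $s>0$,
\begin{equation}\label{riesz}
\int\frac{f(y)}{|x-y|}dy\le2\pi s\sup_{B(x,s)}f+\frac1s\int f .
\end{equation}

Call $\sigma\in\R^n$ a \emph{local mass} if there are $q_k\to q$ and $r_k\to0$ such that $\mu^k(B(q_k,Rr_k))\to\sigma$ for every $R\ge1$. By a diagonal argument $\mu(\{q\})$ is a local mass. For any $s_k\to0$, so are the limits of $\lim_k\mu^k(B(q_k,Rs_k))$ as $R\to\infty$ and as $R\to0$.

\begin{lem}\label{poh}
Every local mass is a zero of $\Lambda$.
\end{lem}

\begin{proof}
We use the symmetrization device of Senba and Suzuki \cite{SS}. Let $X=\chi(|x-q_k|/r_k)(x-q_k)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. From $\int\operatorname{div}(f_i^kX)=0$, \eqref{rep} and the symmetry of $A$,
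$$\sum_i\int f_i^k\operatorname{div}X=\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f_i^k(x)f_j^k(y)+O(r_k).$$
The kernel is bounded. It equals $1$ if both points lie in $B(q_k,r_k)$, and it is $O(1/R)$ if one of them lies outside $B(q_k,Rr_k)$. Let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lem}\label{weak}
There are finitely many atoms, and $u^k\to u$ in $C^2_{loc}$ away from them. The set $S$ is critical, and the following hold.
\begin{enumerate}
\item If $i\in S$, then $m_i\ge2$, $\lambda_i=0$, $\mu_i=\rho_i\delta_p$, and $e^{u_i^k}\to e^{u_i}$ in $L^1_{loc}(M\setminus\{p\})$.
\item If $j\notin S$, then $m_j<2$ and $f_j^k$ is bounded in $L^t$ near $p$ for some $t>1$. If also $m_j>0$, then $\lambda_j>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma(q)=\mu(\{q\})$. By the two lemmas above, each atom takes the whole mass of some component, so there are at most $n$ atoms. By the Brezis--Merle inequality \cite{BM}, $e^{u_i^k}$ is bounded in $L^t$ near $q$ whenever $t\sum_ja_{ij}\sigma_j(q)<4\pi$. Elliptic estimates then give the convergence away from the atoms, where $\mu_i=\lambda_ih_ie^{u_i}dV$. For $q\neq p$,
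\begin{equation}\label{nonint}
0\le\Lambda(\sigma(p)+\sigma(q))=-2\sum_{i,j}a_{ij}\sigma_i(q)\sigma_j(p).
\end{equation}
Put $\hat m_i=\frac1{2\pi}\sum_ja_{ij}\sigma_j(p)$. By \eqref{nonint}, if $\hat m_i>0$ then $\mu_i$ has no atom other than $p$.

If $\hat m_i<2$, then $f_i^k$ is bounded in some $L^t$, $t>1$, near $p$, so $i\notin S$. If also $\hat m_i>0$, then $\mu_i$ has no atoms, so $\lambda_i>0$. If $\hat m_i\ge2$, then $e^{u_i}$ is not integrable, so $\lambda_i=0$ and $\mu_i=\rho_i\delta_p$. Hence $\sigma(p)=\rho1_S$ and $\hat m_i=m_i$. For $i\in S$, \eqref{nonint} also shows that $e^{u_i^k}$ is bounded in $L^2$ near the other atoms, which gives the $L^1$ convergence.
\end{proof}

By (2), $u_i+m_i\log|x-p|$ is continuous at $p$, so $\kappa_i$ is well defined. Under $(U)$, Lemma \ref{box} shows that $S$ has a smallest critical subset $N$, and that
\begin{equation}\label{N}
0\le\sigma\le\rho1_S,\quad\sigma\ne0,\quad\Lambda(\sigma)=0\qquad\Longrightarrow\qquad\sigma_i=\rho_i\ \text{ for all }i\in N .
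\end{equation}

\subsection{Entire solutions and the linearized system}
Let $K\subset I$ be connected for the neighbor relation, and let $\alpha_i\ge0$ for $i\in K$. An \emph{entire solution} is a family of positive $g_i\in L^1(\R^2)\cap C^1(\R^2\setminus\{0\})$, $i\in K$, with $|x|^2g_i$ bounded and
\begin{equation}\label{entire}
\nabla\log g_i(x)=-\alpha_i\frac{x}{|x|^2}-\frac1{2\pi}\sum_{j\in K}a_{ij}\int_{\R^2}\frac{x-y}{|x-y|^2}g_j(y)\,dy .
\end{equation}
Put $\alpha_i(r)=\alpha_i+\frac1{2\pi}\sum_ja_{ij}\int_{|y|<r}g_j$. Let $\Sigma_t=\{x_1>t\}$ and $x^t=(2t-x_1,x_2)$, and let $G_t(x,y)=\frac1{2\pi}\log\frac{|x^t-y|}{|x-y|}$ be the Green's function of $\Sigma_t$.

For $\alpha=0$, part (2) below is due to \cite{CSW}, and part (3) corresponds to \cite[Theorem 2.1]{LZ2}. For singular versions with invertible matrices see \cite{LZ3}. We give a proof in the generality we need, using moving planes in the integral form of \cite{CLO}.

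\begin{thm}\label{liou}
Let $g$ be an entire solution.
\begin{enumerate}
\item We have $\alpha_i<2<\alpha_i(\infty)$. If $\alpha=0$, then $g$ is smooth and the masses $\int g_i$, extended by $0$ outside $K$, form a zero of $\Lambda$.
\item The $g_i$ are radial about a common point, which is the origin if $\alpha\ne0$.
\item Let $g$ be radial about the origin. Let $w$ be continuous on $\Sigma_0$, with $|w|\le C|x|$ and
\begin{equation}\label{lin}
w_i(x)=\sum_{j\in K}a_{ij}\int_{\Sigma_0}G_0(x,y)g_j(y)w_j(y)\,dy,\qquad i\in K.
\end{equation}
Then $w=0$ if $\alpha\ne0$, and $w$ is a multiple of $(\partial_1\log g_i)_{i\in K}$ if $\alpha=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{riesz}, $|\nabla\log g_i|\le C/|x|$. The circular mean of $\log g_i$ has derivative $-\alpha_i(r)/r$, and $\alpha_i(r)$ is nondecreasing. So integrability forces $\alpha_i<2<\alpha_i(\infty)$, and $|x|^2g_i\le C\min(|x|,|x|^{-1})^c$. In particular $g_i\in L^q$ for some $q\in(1,2)$, and $g$ is smooth if $\alpha=0$. In that case the computation of Lemma \ref{poh} with $X=\chi(|x|/R)x$, $R\to\infty$, gives the last claim.

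(2) Let $w_i^t(x)=\log g_i(x)-\log g_i(x^t)$ on $\Sigma_t$. We take $t>0$ if $\alpha\neq0$, and $t\in\R$ otherwise. Then
\begin{equation}\label{mp}
w_i^t(x)=-\alpha_i\log\frac{|x|}{|x^t|}+\sum_ja_{ij}\int_{\Sigma_t}G_t(x,y)\big(g_j(y)-g_j(y^t)\big)dy ,
\end{equation}
and the first term is nonpositive. We have $g_j(y)-g_j(y^t)\le g_j\min(1,(w_j^t)^+)$ and $2\pi G_t\le\log(1+2|y|+2t^-)+\log(1+|x-y|^{-1})$. So $(w^t)^+$ is bounded, and H\"older's inequality gives $\|(w^t)^+\|_\infty\le C\Psi(t)\|(w^t)^+\|_\infty$, where
$$\Psi(t)=\sum_j\Big(\int_{\{w_j^t>0\}}\log(1+2|y|+2t^-)\,g_j+\|g_j\|_{L^q(\{w_j^t>0\})}\Big).$$
Thus $w^t\le0$ for large $t$. If $w^{t_0}\le0$, then by \eqref{mp} and connectedness either all $w_i^{t_0}<0$, or $w^{t_0}\equiv0$ and $\alpha=0$. In the first case $\Psi(t)\to0$ as $t\to t_0$, so the plane moves further.

If $\alpha\ne0$, the plane therefore reaches the origin from every direction. If $\alpha=0$, it must stop, since $g$ decays. Then the $g_i$ have a common line of symmetry in every direction, and so they are radial about a common point.

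(3) Let $z_i=-\partial_1\log g_i=\alpha_i(|x|)x_1/|x|^2$, which is positive on $\Sigma_0$. With $r=|x|$, the Fourier expansion of the logarithm and an integration by parts give
$$\int_{\Sigma_0}G_0(x,y)g_jz_j\,dy=-\frac{x_1}{2r}\int_0^\infty\min\Big(\frac rs,\frac sr\Big)g_j'(s)\,s\,ds=\frac{x_1}{r^2}\int_0^rg_j(s)\,s\,ds .$$
Hence $\sum_ja_{ij}\int G_0g_jz_j=z_i-\alpha_ix_1/r^2$. Since $|z||w|$ is bounded, Tonelli's theorem and the symmetry of $A$ yield
$$\sum_i\int_{\Sigma_0}g_iz_i\Big(\sum_ja_{ij}\int_{\Sigma_0}G_0\,g_j|w_j|-|w_i|\Big)=-\sum_j\alpha_j\int_{\Sigma_0}g_j|w_j|\frac{x_1}{r^2}.$$
The bracket is nonnegative by \eqref{lin}. So $\alpha_jw_j\equiv0$ for all $j$, and $(|w_i|)$ also solves \eqref{lin}. By connectedness, $w\equiv0$ as soon as one component vanishes at one point. This settles the case $\alpha\neq0$. If $\alpha=0$, apply the same conclusion to $w-az$ for a suitable $a\in\R$.
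\end{proof}

\section{First order estimates}

From now on $(U)$ is assumed. We translate the chart so that $p_k=0$, write $B_r=B(p_k,r)$, and drop the index $k$ from $f_i^k$. Set
$$\sigma_i(r)=\mu_i^k(B_r),\qquad\tau_i(r)=\rho_i^k-\sigma_i(r),\qquad\beta_i(r)=\frac1{2\pi}\sum_ja_{ij}\sigma_j(r).$$
Let $i_0$ be the index that realizes the maximum defining $\ek$. Then $|\nabla\log f_{i_0}(0)|\le C$. The aim of this section is the following estimate.

\begin{thm}\label{sym}
If $|x|=|x'|\le2\delta$, then $|\log f_i(x)-\log f_i(x')|\le C|x|$ for all $i\in I$.
\end{thm}

\begin{lem}\label{center}
In $B_{2\delta}$ we have $f_i\le C(\ek+|x|)^{-2}$ and $|\nabla\log f_i|\le C(\ek+|x|)^{-1}$.
\end{lem}

\begin{proof}
Let $f=\max_if_i$, so that $f\le C\ek^{-2}$ and $f(0)\ge c\ek^{-2}$. Let $x_k$ maximize $|x|^2f$ on $\bar B_{2\delta}$, and suppose that the maximum tends to infinity. Then $x_k\to0$, and both $\ek$ and $r_k=f(x_k)^{-1/2}$ are $o(|x_k|)$. Since $f\le4r_k^{-2}$ on $B(x_k,|x_k|/2)$, \eqref{rep} and \eqref{riesz} give $|\nabla\log f_i|\le C/r_k$ on $B(x_k,r_k)$. So this disc carries mass at least $c$. The same holds for $B_{\ek}$.

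The discs $B(x_k,Rr_k)$ and $B_{R\ek}$, with $k\to\infty$ and then $R\to\infty$, thus produce two nonzero local masses whose sum is at most $\rho1_S$. This contradicts \eqref{N}. The gradient bound follows from \eqref{rep} and \eqref{riesz} in $B_\delta$, and from Lemma \ref{weak} outside $B_\delta$.
\end{proof}

Let $\ell_i(r)$ be the mean of $\log f_i$ on $\partial B_r$. By \eqref{rep},
\begin{equation}\label{ell}
r\ell_i'(r)=-\beta_i(r)+O(r^2),\qquad r\le\delta .
\end{equation}
Lemma \ref{center} gives $\log f_i(x)=\ell_i(|x|)+O(1)$. Therefore
\begin{equation}\label{harn}
f_i(y)\asymp f_i(x)\exp\Big(-\int_{|x|}^{|y|}\beta_i(t)\frac{dt}t\Big),\qquad|x|\le|y|\le\delta .
\end{equation}
By Lemma \ref{weak}, $\beta_i(t)\le m_i^k+Ct^c$, and $f_i\asymp\lambda_i^k$ on $\partial B_\delta$. Hence
\begin{equation}\label{upper}
f_i(x)\le C\lambda_i^k|x|^{-m_i^k}\quad\text{in }B_\delta .
\end{equation}

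Now let $s_k\to0$, with either $s_k=\ek$ or $s_k/\ek\to\infty$. By Lemma \ref{center}, $s_k^2f_i(s_k\,\cdot)\to g_i$ locally uniformly in $\R^2\setminus\{0\}$, and in $\R^2$ if $s_k=\ek$. Each $g_i$ is either positive or identically zero. Let $K=\{i:g_i>0\}$ and $\alpha_i=\lim_{r\to0}\lim_k\beta_i(rs_k)$. Passing to the limit in the gradient of \eqref{rep}, we see that $g$ is an entire solution on each connected component of $K$.

\begin{lem}\label{limits}
All $g_i$ are radial about the origin. If $s_k=\ek$, then $\alpha=0$, $K$ is connected, $i_0\in K$, and $\int g_i=\rho_i$ for $i\in N$. If $s_k/\ek\to\infty$, then $\alpha\not\equiv0$ on each component of $K$.
\end{lem}

\begin{proof}
By Theorem \ref{liou}(1) and \eqref{N}, a component on which $\alpha$ vanishes contains $N$ and carries its full mass. If $s_k=\ek$, then $\alpha=0$ and $i_0\in K$, so there is exactly one component. The mass of $N$ is thus used up at the scale $\ek$, and no such component occurs at a larger scale.

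Theorem \ref{liou}(2) gives the symmetry. For $s_k=\ek$ the center is the origin, because $\nabla g_{i_0}(0)=0$ and the center is the only critical point of $g_{i_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Any two points of equal norm are exchanged by a reflection. Suppose the theorem fails. After rotations depending on $k$, the functions
$$w_i(x)=\log f_i(x)-\log f_i(-x_1,x_2)$$
then satisfy $L_k:=\max_i\sup_{B_{2\delta}}|w_i(x)|/|x|\to\infty$. Put
$$W(r)=\max_i\max_{\partial B_r}\frac{|w_i|}{L_kr},\qquad F(r)=r^2\max_i\max_{\partial B_r}f_i,\qquad\Xi(r)=\int_r^{2\delta}FW\frac{ds}s .$$
Then $\sup W=1$, and $W\to0$ uniformly on each fixed interval $[r_0,2\delta]$. By Lemma \ref{center}, $\int_0^{2\delta}F\,ds/s\le C$.

\smallskip
\noindent{\bf Step one: an integral inequality.} By \eqref{rep}, for $x\in\Sigma_0\cap B_\delta$,
\begin{equation}\label{weq}
w_i(x)=O(|x|)+\sum_ja_{ij}\int_{\Sigma_0\cap B_{2\delta}}G_0(x,y)\tilde f_j(y)w_j(y)\,dy,
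\end{equation}
where $\tilde f_j(y)$ lies between $f_j(y)$ and $f_j(-y_1,y_2)$. The mean of $G_0=\frac1{4\pi}\log(1+4x_1y_1|x-y|^{-2})$ over the half circle $|y|=s$ is at most $C\min(|x|/s,s/|x|)$. So for $r\le\delta$,
\begin{equation}\label{Wineq}
W(r)\le\frac C{L_k}+C\int_0^{2\delta}\min\Big(1,\frac{s^2}{r^2}\Big)F(s)W(s)\frac{ds}s .
\end{equation}
We shall prove that $\Xi(0)\to0$. By \eqref{Wineq} this contradicts $\sup W=1$.

Let $\zeta(r)=\int_0^r(s/r)^2F\,ds/s$, so that $\int_0^\delta\zeta\,dr/r\le C$. By \eqref{Wineq}, $-r\Xi'\le CF(\Xi+\zeta+L_k^{-1})$. Gronwall's inequality gives
\begin{equation}\label{gron}
\Xi(a)\le C\Big(\Xi(b)+\sup_{[a,b]}F+L_k^{-1}\Big),\qquad0<a<b\le\delta .
\end{equation}

\noindent{\bf Step two: the scales.} By \eqref{ell}, $\ell_i(r)+2\log r$ is a concave function of $\log r$ up to a bounded error. Let $t_i^k$ be a point where it attains its maximum on $[\ek,\delta]$. Since the mass between the radii $r$ and $t_i^k$ is bounded, $r^2e^{\ell_i(r)}|\log(r/t_i^k)|\le C$ on $[\ek,\delta]$. Choose scales $\ek=s_k^1\ll\dots\ll s_k^{d}=\delta$ such that each $t_i^k$ is comparable to one of them. For large $R$ we then have
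\begin{equation}\label{neck}
F\le C/\log R\quad\text{on }[Rs_k^l,\,s_k^{l+1}/R],\qquad1\le l<d .
\end{equation}

\noindent{\bf Step three: induction from the outside.} We claim that $\Xi(s_k^l/R)\to0$ for every $R>1$ and every $l$. This is clear for $l=d$. Assume it for $l+1$, and write $s_k=s_k^l$. By \eqref{gron} and \eqref{neck},
\begin{equation}\label{far}
\limsup_k\Xi(Rs_k)\le C/\log R .
\end{equation}
The functions $w_i(s_kx)/(s_kL_k)$ are bounded by $|x|$ and have locally bounded Laplacians away from the origin. So they converge to some $\hat w_i$ in $C^1_{loc}(\R^2\setminus\{0\})$. If $l=1$, the convergence holds in $C^1_{loc}(\R^2)$.

Rescale \eqref{weq} in the same way. The region $|y|<1/R$ contributes $O(R^{-2}/|x|)$, and the region $|y|>R$ contributes at most $C|x|\,\Xi(Rs_k)$. In between, $s_k^2\tilde f_j(s_k\,\cdot)\to g_j$, because $g_j$ is radial. By \eqref{far}, $\hat w$ therefore satisfies the equation in \eqref{lin} for every $i\in I$.

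If $l>1$, Lemma \ref{limits} and Theorem \ref{liou}(3) give $\hat w_i=0$ for $i\in K$. If $l=1$, they give $\hat w_i=a\,\partial_1\log g_i$ on $K$. Here $a=0$, since $\nabla\hat w_{i_0}(0)=0$ and $\partial_1^2\log g_{i_0}(0)=-\frac12\sum_ja_{i_0j}g_j(0)<0$. In both cases the equation shows that $\hat w_i=0$ for all $i\in I$. So $W\to0$ uniformly on $[s_k/R,Rs_k]$ for every $R$. Together with \eqref{far}, this proves the claim for $l$.

Finally $\Xi(0)\le\Xi(\ek/R)+CR^{-2}$ by Lemma \ref{center}, so $\Xi(0)\to0$.
\end{proof}

\section{Second order estimates}

Let $\bar f_i(r)$ be the mean of $f_i$ on $\partial B_r$. Theorem \ref{sym} says that
\begin{equation}\label{osc}
|f_i(x)-\bar f_i(|x|)|\le C|x|\bar f_i(|x|)\quad\text{in }B_{2\delta}.
\end{equation}
As a result, the means obey the radial system up to second order.

\begin{lem}\label{ode}
For $r\le\delta$ we have $(r\sigma_i')'=(2-\beta_i(r)+O(r^2))\,\sigma_i'$.
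\end{lem}

\begin{proof}
Write $x\cdot\nabla\log f_i=-\beta_i(|x|)+z_i(x)$, and split $f_j=\bar f_j+(f_j-\bar f_j)$ in \eqref{rep}. By Newton's theorem the radial parts produce exactly $-\beta_i(|x|)$. So \eqref{osc}, \eqref{riesz} and Lemma \ref{center} give
$$|z_i(x)|\le C|x|+C|x|\sum_j\int_{B_{2\delta}}\Big(1+\frac{|x|}{|x-y|}\Big)f_j(y)\,dy\le C|x| .$$
The mean of $z_i$ on $\partial B_r$ is $O(r^2)$ by \eqref{ell}. Using \eqref{osc} again, the mean of $z_if_i$ is $O(r^2)\bar f_i$. Thus $r\bar f_i'=(-\beta_i+O(r^2))\bar f_i$, and $r\sigma_i'=2\pi r^2\bar f_i$.
\end{proof}

Next we describe the densities in terms of the bubbles. The hypothesis of the following theorem is void on a face.

\begin{thm}\label{profile}
Suppose $a_{jj}>0$ for $j\in S\setminus N$. For each $j\in S$ there are $s_j^k\to0$, equal to $\ek$ if $j\in N$, such that $(s_j^k)^2f_j(s_j^k\,\cdot)$ converges to a radial function $g_j$ of mass $\rho_j$. For all $i\in I$, as $k\to\infty$ and $x\to0$,
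$$f_i(x)=(1+o(1))\,\kappa_i\lambda_i^k\exp\Big(-\sum_{j\in S}\frac{a_{ij}\rho_j^k}{2\pi\rho_j}\int_{\R^2}\log|x-s_j^ky|\,g_j(y)\,dy\Big).$$
\end{thm}

\begin{proof}
For $j\in N$ the first claim is in Lemma \ref{limits}. For $j\in S\setminus N$ define $s=s_j^k$ by $\sigma_j(s)=\rho_j/2$. Then $c\ek\le s\to0$, so Lemma \ref{limits} applies. The limits of $\lim_k\sigma(Rs)$ as $R\to0$ and $R\to\infty$ are zeros of $\Lambda$. By Lemma \ref{box} their $j$-th entries are $0$ and $\rho_j$. So $\int g_j=\rho_j$.

Fix $j\in S$ and $s=s_j^k$, and let $g_j^k=s^2f_j(s\,\cdot)1_{B_{\delta/s}}$. Theorem \ref{liou}(1), the monotonicity of $\beta_j$ and \eqref{harn} give $|y|^2g_j^k\le C\min(|y|,|y|^{-1})^c$. Hence $g_j^k\to g_j$ in $L^1(\log(2+|y|)dy)$ and in some $L^q$ with $1<q<2$. Moreover $\tau_j(\delta)\le C\lambda_j^k\le Cs^c$. Now
$$\big|\log|x-sy|-\log(|x|+s)\big|\le\log(1+|y|)+\log(1+|x/s-y|^{-1}),$$
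and $\tau_j(\delta)\log s\to0$. Therefore, uniformly for $x\in B_\delta$,
$$\int_{B_\delta}\log|x-y|\,f_j(y)\,dy=\frac{\rho_j^k}{\rho_j}\int_{\R^2}\log|x-sy|\,g_j(y)\,dy+o(1).$$
Insert this in Green's formula for $u_i^k$. By Lemma \ref{weak}, as $k\to\infty$ and $x\to0$ the remaining terms converge to
$$2\pi m_i\gamma(p,p)+\sum_{j\notin S}a_{ij}\int G(p,y)\,d\mu_j(y)=\log\frac{\kappa_i}{h_i(p)}.$$
This proves the formula.
\end{proof}

On a face all scales equal $\ek$, and $m_i>2$ for $i\in S$ by Theorem \ref{liou}(1). Moreover, $\int\log|y-z|g_j(z)dz-\rho_j\log(1+|y|)$ is bounded and vanishes at infinity. In the notation of the introduction, Theorem \ref{profile} therefore gives, as $k\to\infty$ and $\ek y\to0$,
\begin{equation}\label{face}
\begin{aligned}
\kappa_i\lambda_i^k&=(e^{c_i}+o(1))\,\ek^{m_i^k-2}&&(i\in S),\\
\ek^2f_i(\ek y)&=(1+o(1))\,g_i(y)(1+|y|)^{m_i-m_i^k}&&(i\in S),\\
\ek^{m_j^k}f_j(\ek y)&=(1+o(1))\,g_j(y)(1+|y|)^{m_j-m_j^k}&&(j\notin S,\ m_j>0).
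\end{aligned}
\end{equation}
The last two relations hold up to bounded factors whenever $|\ek y|\le2\delta$.

For $\rho\in\Gamma_I$ we need an expansion of $\nu_i=\mu_i^k-\rho_i^k\delta_{p_k}$. Let $\vartheta=\min(m^k-2,\frac32)$ and $\|\varphi\|=\|\varphi\|_{C^2(B_\delta)}+\|\varphi\|_{L^\infty(M)}$. Note that $\ek^2+\ek^{2\vartheta}\le C\mathcal E_k$.

\begin{thm}\label{expand}
If $\rho\in\Gamma_I$, then $|\int\varphi\,d\nu_i|\le C\ek^\vartheta\|\varphi\|$, and
$$\int_M\varphi\,d\nu_i=\lambda_i^k\int_{M\setminus B_{\ek}}(\varphi-\varphi(p_k))E_i^k(\cdot,p_k)\,dV+O(\mathcal E_k\|\varphi\|).$$
\end{thm}

\begin{proof}
Let $\omega(r)=(\ek/r)^\vartheta$. By \eqref{face}, $|x|^2f_i\le C\omega(|x|)$ in $B_{2\delta}$, and the density of $\mu_i^k$ is $O(\ek^\vartheta)$ outside any fixed disc around $p$. In particular $\tau_i\le C\omega$. Taylor's formula and \eqref{osc} give
$$\Big|\int\varphi\,d\nu_i\Big|\le C\|\varphi\|\Big(\int_{B_\delta}|x|^2f_i+\tau_i(\delta)\Big)\le C\ek^\vartheta\|\varphi\| .$$

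Now consider
$$d_i=u_i^k-2\pi m_i^kG(\cdot,p_k)=\sum_ja_{ij}\int G(\cdot,y)\,d\nu_j(y).$$
Splitting $G(x,\cdot)$ with a cutoff near $p_k$ and using these bounds, we get $|d_i|\le C\ek^\vartheta$ outside $B_{\delta/2}$. The circular mean satisfies $2\pi r\bar d_i'=\sum_ja_{ij}\tau_j(r)$, so $|\bar d_i|\le C\omega$ on $(0,\delta]$.

By the first claim, $d_i$ differs from $-\frac1{2\pi}\sum_ja_{ij}\int_{B_{2\delta}}\log|x-y|\,d\nu_j(y)$ by a function whose gradient is $O(\ek^\vartheta)$ on $B_\delta$. We estimate this potential by reflection as in \eqref{Wineq}, now using Theorem \ref{sym}. For $|x|=|x'|=r\le\delta$ this gives
$$|d_i(x)-d_i(x')|\le Cr\Big(\ek^\vartheta+\int_0^{2\delta}\min\Big(1,\frac{s^2}{r^2}\Big)\omega(s)\frac{ds}s\Big)\le Cr\omega(r).$$
So for $\ek\le r\le\delta$ the function $f_i-\lambda_i^ke^\psi E_i^k(\cdot,p_k)=f_i(1-e^{-d_i})$ has size $O(r^{-2}\omega^2)$ and oscillation $O(r^{-1}\omega^2)$ on $\partial B_r$. Its integral against $\varphi-\varphi(p_k)$ over $B_\delta\setminus B_{\ek}$ is thus at most
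$$C\|\varphi\|\int_{\ek}^\delta r\omega(r)^2dr\le C\mathcal E_k\|\varphi\|.$$
The errors from $B_{\ek}$ and $M\setminus B_\delta$ are $O(\ek^2\|\varphi\|)$ and $O(\ek^{2\vartheta}\|\varphi\|)$.
\end{proof}

\section{Location of the blowup point}

\begin{proof}[Proof of Theorem \ref{T1}]
For $i\in S$ we have $\int_{B_\delta}f_i\nabla\log f_i=O(\lambda_i^k)\to0$. Sum over $i\in S$ and insert
$$\nabla\log f_i=\nabla\log(h_ie^\psi)+\sum_ja_{ij}\int\nabla_1G(\cdot,y)\,d\mu_j^k(y).$$
The first term gives $\sum_{i\in S}\rho_i\nabla\log h_i(p)$ in the limit. In the terms with $j\in S$ the region $y\notin B_\delta$ contributes $o(1)$, and the singular part over $B_\delta\times B_\delta$ cancels by antisymmetry. What is left tends to
$$\sum_{i,j\in S}a_{ij}\rho_i\rho_j\nabla_1\gamma(p,p)=8\pi\sum_{i\in S}\rho_i\nabla_1\gamma(p,p).$$

Let $j\notin S$ and fix a small $s>0$. The region $y\notin B_s$ gives in the limit $\rho_i\int_{M\setminus B(p,s)}\nabla_1G(p,y)\,d\mu_j(y)$. By \eqref{osc} and \eqref{upper}, $|f_j-\bar f_j|\le C|y|^{c-1}$. This shows that the principal value exists. It also shows that, uniformly in $x$,
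$$\int_{B_s}\frac{x-y}{|x-y|^2}f_j(y)\,dy=\frac x{|x|^2}\sigma_j(\min(|x|,s))+O(s^c).$$
When the first term on the right is integrated against $f_i$, only $f_i-\bar f_i$ contributes, and the result is $O(\sigma_j(s))=O(s^c)$. So the region $y\in B_s$ contributes $O(s^c)$. Let $k\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{loc}]
Let $\rho\in\Gamma_I$. Let $X$ be a vector field on $M$, smooth uniformly in $k$, which on $B_{2\delta}$ equals either a constant vector $e$ or $x$. Put
$$\xi_i=\operatorname{div}_MX+X\log h_i,\qquad H(x,y)=(X_x+X_y)G(x,y).$$
The function $H$ is symmetric and bounded. By the choice of $X$ it is uniformly smooth on $B_\delta\times M$. From $\int_M\operatorname{div}_M(h_ie^{u_i^k}X)\,dV=0$ we obtain
$$\sum_i\int\xi_i\,d\mu_i^k+\frac12\sum_{i,j}a_{ij}\iint H\,d\mu_i^k\,d\mu_j^k=0 .$$
Insert $\mu_i^k=\rho_i^k\delta_{p_k}+\nu_i$. The first claim of Theorem \ref{expand}, used in each variable, gives $\iint H\,d\nu_id\nu_j=O(\ek^{2\vartheta})$. Let $\varphi_i=\xi_i+2\pi m_i^kH(\cdot,p_k)$ and $E_i=E_i^k(\cdot,p_k)$. The second claim gives
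\begin{multline}\label{master}
\sum_i\rho_i^k\big(\xi_i(p_k)+\pi m_i^kH(p_k,p_k)\big)\\
+\sum_i\lambda_i^k\int_{M\setminus B_{\ek}}(\varphi_i-\varphi_i(p_k))E_i\,dV=O(\mathcal E_k).
\end{multline}
By the definition of $\varphi_i$,
\begin{equation}\label{div}
\varphi_iE_i=\operatorname{div}_M(E_iX)+X(p_k)\cdot\nabla_qE_i^k(\cdot,p_k).
\end{equation}

Take $X=e$ on $B_{2\delta}$. The first sum in \eqref{master} is then $e\cdot\mathcal L_k$, and $\varphi_i(p_k)=e\cdot\nabla\log\kappa_i^k(p_k)$. By \eqref{div} and the divergence theorem, $\int_{M\setminus B_{\ek}}\varphi_iE_i\,dV$ is the derivative of $q\mapsto\int_{M\setminus B(q,\ek)}E_i^k(\cdot,q)\,dV$ at $p_k$ in the direction $e$. So the $i$-th term of the second sum is $-\frac{2\pi\theta_i^k}{m_i^k-2}\,e\cdot\nabla D_i^k(p_k)$, and \eqref{loc} follows.
\end{proof}

\section{The leading term of $\Lambda_J(\rho^k)$}

\subsection{Proof of Theorem \ref{T2}}
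For $r\le\delta$ let $T_{ij}(r)=\int_0^r\sigma_j\,d\sigma_i$ and $\Theta_i(r)=\int_0^rt^2d\sigma_i(t)$. Thus $T_{ij}^k=T_{ij}(\delta)$. We must show that the error in the theorem is $o(\mathcal T_k)$, where
$$\mathcal T_k=\sum_{i\in J\setminus J_*}\sum_{j\notin J}a_{ij}T_{ij}^k+\sum_{i\in J_*}\lambda_i^k .$$

\noindent{\bf Step one: the basic identity.} Integrate Lemma \ref{ode} over $(0,r)$ and sum over $i\in J$. Since $T_{ij}(r)+T_{ji}(r)=\sigma_i(r)\sigma_j(r)$, we get
$$\Lambda_J(\sigma(r))=4\pi\sum_{i\in J}r\sigma_i'(r)+2\sum_{i\in J,\,j\notin J}a_{ij}T_{ij}(r)+O\Big(\sum_{i\in J}\Theta_i(r)\Big).$$
Substituting $\sigma=\rho^k-\tau$ gives
\begin{multline}\label{basic}
\Lambda_J(\rho^k)=2\sum_{i\in J,\,j\notin J}a_{ij}T_{ij}(r)+4\pi\sum_{i\in J}\Big[r\sigma_i'(r)-\Big(\sum_{j\in J}\frac{a_{ij}\rho_j^k}{2\pi}-2\Big)\tau_i(r)\Big]\\
+O\Big(\sum_{i\in J}\big(\Theta_i(r)+\tau_i(r)^2\big)\Big).
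\end{multline}
For fixed $r$ and $i\in J$, Lemma \ref{weak} shows that $\sigma_i'(r)$, $\tau_i(r)$ and $T_{ij}^k-T_{ij}(r)$ are $O(\lambda_i^k)$.

\smallskip
\noindent{\bf Step two: indices in $J_*$.} Such an $i$ has no neighbor in $S\setminus J$, because $m_l\ge2$ for all $l\in S$. So the bracket in \eqref{basic} is
$$r\sigma_i'-(m_i^k-2)\tau_i=2\pi\kappa_i\lambda_i^k\,(D_{i,r}+o(1)),$$
where $D_{i,r}$ is the quantity in \eqref{Di} before the limit is taken. By Lemma \ref{ode}, the left side has derivative $(m_i^k-\beta_i+O(r^2))\sigma_i'$. Letting $k\to\infty$ and using \eqref{upper}, we find for $r'<r$
$$|D_{i,r}-D_{i,r'}|\le C\int_{r'}^r\Big(t^2+\sum_{j\notin S}a_{ij}t^{2-m_j}\Big)t^{1-m_i}dt\le Cr^c .$$
Hence $D_i$ exists, and $|D_{i,r}-D_i|\le Cr^c$. Likewise \eqref{upper} gives
$$\Theta_i(r)+\sum_{j\notin J}a_{ij}T_{ij}(r)\le Cr^c\lambda_i^k .$$

In view of \eqref{basic}, it is now enough to prove that for fixed $r$
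\begin{equation}\label{goal}
\lambda_i^k=o(\mathcal T_k),\qquad\Theta_i(r)\le(Cr^c+o(1))\mathcal T_k\qquad(i\in J\setminus J_*).
\end{equation}
Indeed, the error is then at most $(Cr^c+o(1))\mathcal T_k$, and $r$ is arbitrary.

\smallskip
\noindent{\bf Step three: indices in $J\setminus J_*$ with a neighbor outside $J$.} Such an $i$ has a neighbor $j\notin J$ with $m_i+m_j\ge4$. Since $m_j>0$, Lemma \ref{weak} gives $\lim_k\sigma_j(t)\ge ct^{(2-m_j)^+}$. By Fatou's lemma,
$$\liminf_k\frac{T_{ij}^k}{\lambda_i^k}\ge c\int_0^\delta t^{(2-m_j)^++1-m_i}dt=\infty .$$
By \eqref{harn}, $f_j$ is radially nonincreasing up to a bounded factor. So for all $t\le r$ and large $k$,
$$\sigma_j(t)/t^2\ge c\,\sigma_j(r)/r^2\ge c\,r^{-\min(m_j,2)}.$$
Thus $\Theta_i(r)\le Cr^cT_{ij}^k$, and \eqref{goal} holds for $i$.

\smallskip
\noindent{\bf Step four: the remaining indices.} These form the set $Z$ of all $i\in J$ that have $m_i\ge4$ and no neighbor outside $J$. Let $Y=J\setminus Z$. If $Y$ were empty, then $J=I$ by irreducibility, and $\sum_i\rho_i(m_i-4)=0$ would give $\rho=Q$. So $Y\ne\emptyset$.

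Fix a small $\eta>0$. Let $r_k\to0$ be the least radius with $\tau_i(r_k)\le\eta$ for all $i\in Y$, and let $l\in Y$ satisfy $\tau_l(r_k)=\eta$. We claim that
\begin{equation}\label{lower}
\mathcal T_k\ge c\,\eta\,r_k^{2-c_0}
\end{equation}
for some $c_0\in(0,1)$ independent of $\eta$. If $l\in J_*$, this follows from \eqref{upper}, since $m_l<4$. Otherwise $l$ has a neighbor $j\notin J$, and $\beta_j\ge c_0$ on $[r_k,\delta]$. Then \eqref{harn} gives $c\le\sigma_j(\delta)\le C\sigma_j(r_k)r_k^{c_0-2}$, while $T_{lj}^k\ge(\eta-o(1))\sigma_j(r_k)$. This proves \eqref{lower}.

Let $\sigma^*=\lim_{R\to\infty}\lim_k\sigma(Rr_k)$. This is a zero of $\Lambda$, and it is positive on $Y$. By Lemma \ref{box}, the set $J'=J\cap(Y\cup\{i:\sigma^*_i=\rho_i\})$ is critical. Since $J\setminus J'\subset Z$,
$$0=\Lambda_J(\rho)-\Lambda_{J'}(\rho)=\sum_{i\in J\setminus J'}\rho_i\Big(2\pi(4-m_i)-\sum_{j\in J'}a_{ij}\rho_j\Big).$$
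All terms are nonpositive. So $J\setminus J'$ has no neighbor in $J'$, and it has none outside $J$. By irreducibility it is empty. Thus $\sigma_i^*=\rho_i$ on $Z$.

For a large fixed $R$ it follows that $\beta_i\ge4-C_1\eta$ on $[Rr_k,\delta]$ for $i\in Z$, where $C_1$ depends only on $A$. By \eqref{harn} and Lemma \ref{center}, $\Theta_i(\delta)\le C(\eta,R)\,r_k^{2-C_1\eta}$. Choosing $\eta<c_0/C_1$, we get $\Theta_i(\delta)=o(\mathcal T_k)$ from \eqref{lower}. Since $\lambda_i^k\le C\Theta_i(\delta)$, \eqref{goal} holds on $Z$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $i\in J\setminus J_*$ and $j\notin J$ be neighbors. By \eqref{face},
$$T_{ij}^k=\ek^{2-m_j^k}\int_0^{\delta/\ek}P_k(t)\,dt,\qquad0\le P_k(t)\le C(1+t)^{3-m_i^k-m_j^k},$$
where $P_k(t)\to2\pi tg_i(t)\int_{|y|<t}g_j$ for fixed $t$. Moreover,
$$P_k(t)=\Big(\frac{4\pi^2e^{c_i+c_j}}{2-m_j}+o(1)\Big)t^{3-m_i^k-m_j^k}\qquad\text{as }k,t\to\infty,\ \ek t\to0 .$$

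If $m_i+m_j>4$, dominated convergence gives $T_{ij}^k=(1+o(1))C_{ij}^k\ek^{2-m_j^k}$. If $m_i+m_j=4$, the exponent tends to $-1$. So for fixed $R$ the ranges $t\le R$ and $t\ge1/(R\ek)$ carry a vanishing fraction of the integral, and the same formula holds. If $m_i+m_j<4$, then $T_{ij}^k=O(\lambda_i^k)=o(\mathcal T_k)$ by \eqref{goal}. Insert these relations and the first line of \eqref{face} in Theorem \ref{T2}. \qed

\subsection{Proof of Theorem \ref{T4}}
The formula for $\theta_i^k$ follows from \eqref{face}, and \eqref{loc} was proved in Section 5.

For \eqref{rate} take $X=x$ on $B_{2\delta}$ in \eqref{master}. Then $\xi_i(p_k)=2$, $H(p_k,p_k)=-\frac1{2\pi}$ and $\varphi_i(p_k)=2-m_i^k$. So the first sum is $\Lambda_I(\rho^k)/4\pi$. By \eqref{div}, the $i$-th term of the second sum is
$$\lambda_i^k\Big((m_i^k-2)\int_{M\setminus B_{\ek}}E_i\,dV-\ek\int_{\partial B_{\ek}}E_ie^\psi ds\Big)=-2\pi\theta_i^kD_i^k(p_k)+O(\ek^2).$$
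Here we used that the mean of $E_ie^\psi$ on $\partial B_{\ek}$ is $\kappa_i^k(p_k)\ek^{-m_i^k}(1+O(\ek^2))$. This proves \eqref{rate}.

More generally, the mean of $E_i^k(\cdot,q)e^\psi$ on $\partial B(q,r)$ equals $\kappa_i^k(q)r^{-m_i^k}(1+r^2b_i^k(r,q))$. Since $h_i\in C^3$, the functions $b_i^k$ and $\nabla_qb_i^k$ are continuous up to $r=0$ and converge uniformly as $k\to\infty$. If $m_i=4$, then $b_i^k(0,\cdot)\to b_i$, because $\Delta_x\gamma=e^\psi$. Now
$$D_i^k(q)=-(m_i^k-2)\int_{\ek}^\delta b_i^k(r,q)\,r^{3-m_i^k}dr+R_i^k(q),$$
where $R_i^k$ is defined like $D_i^k$ with $\delta$ in place of $\ek$, and converges in $C^1$.

If $\rho\ne Q$, then $m<4$, since $\sum_i\rho_i(m_i-4)=0$. For $m_i=m$ the last formula gives the $C^1$ convergence of $D_i^k$. The other terms in \eqref{loc} and \eqref{rate} are bounded by $\ek^{\min(m_i,4)-2+o(1)}$ with $m_i>m$, or by $\ek^{\min(2,2m-4)+o(1)}$. They are negligible, and (1) follows.

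If $\rho=Q$, then $\int_{\ek}^1r^{3-m_i^k}dr=\ek^{2-m_i^k}\Omega_i^k\to\infty$, while the integral over any fixed $[r_0,1]$ stays bounded. So $D_i^k=(-2b_i+o(1))\ek^{2-m_i^k}\Omega_i^k$ in $C^1$. Since $\mathcal E_k=O(\ek^2)=o(\Omega_i^k)$, (2) follows. \qed

\subsection{Proof of Corollary \ref{C1}}
An unbounded sequence of solutions with $\rho^k\to\rho$ has a blowup point by Lemma \ref{weak}. In both cases $(U)$ holds and $J\subset S$. It suffices to show that $\Lambda_J(\rho^k)>0$ for large $k$.

In case (1) choose $j\notin J$ with $m_j=m_-$, which is positive by irreducibility. This index contributes a positive term of order $\ek^{2-m_-+o(1)}$ to the first sum in Theorem \ref{T3}. The second sum is bounded by $\ek^{m_+-2+o(1)}$, which is smaller.

In case (2), $m_1\ge4$, so $J_*=\emptyset$. Theorem \ref{T2} gives
$$\rho_1^k(8\pi-a_{11}\rho_1^k)=(2+o(1))\sum_{j\ne1}a_{1j}T_{1j}^k>0 .$$
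In particular $T_{1j}^k\to0$ for each neighbor $j\ne1$ of $1$. So $K=\{1\}$ at the scale $\ek$, and $g_1=g_1(0)(1+t)^{-2}$ with $t=a_{11}g_1(0)|y|^2/8$. For such $j$, using \eqref{rep},
$$\sigma_1(\delta)-\sigma_1(\ek|y|)\to\frac{\rho_1}{1+t},\qquad\frac{f_j(\ek y)}{f_j(0)}\to(1+t)^{-2a_{1j}/a_{11}} .$$
By \eqref{harn} these quantities are bounded by $C_\eta(1+|y|)^{\eta-2}$, for any $\eta>0$, and by $C(1+|y|)^{-c}$. The integral of their product over $|y|<\delta/\ek$ is $T_{1j}^k/(\ek^2f_j(0))$. By dominated convergence it tends to $4\pi\rho_1/(a_{1j}g_1(0))$, and \eqref{single} follows. \qed

\begin{rem}\rm
Blowup does occur on the side $\Lambda_J>0$. Let $M$ be the round sphere, $n=2$, $h_i\equiv1$, and $\rho\in\Gamma$ with $a_{11}\rho_1=8\pi$. For all $t<1$ the free energy
$$\sum_i\int f_i\log f_i-\frac12\sum_{i,j}a_{ij}\iint Gf_if_j$$
is bounded below on densities with masses $t\rho$ \cite{SW}. It is therefore coercive for all $t<1$, and its minimizers solve \eqref{sys}.

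If they stayed bounded as $t\uparrow1$, there would be a minimizer at $\rho$. By rearrangement we may take it symmetric decreasing about a pole. Push $f_1$ towards this pole by a conformal dilation. The terms that involve only $f_1$ are invariant, and $\iint Gf_1f_2$ does not decrease. This gives a second minimizer with the same $f_2$. That is impossible, since the equation for $f_2$ determines $f_1$.
\end{rem}

\end{document}
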